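\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\fmax}{fmax}

\begin{document}
\title{Order-optimal constructions of centrally symmetric\\
$k$-neighborly polytopes and polytopes with many faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct centrally symmetric $k$-neighborly polytopes of dimension at most $d$ with $d\cdot 2^{cd/k}$ vertices, where $c>0$ is an absolute constant. This is optimal up to the value of $c$. The construction is deterministic, and for every fixed $k$ each vertex is computed in time polynomial in $d$. We also show that for $d\geq Ck$ and $N\to\infty$, the largest number of $(k-1)$-faces of a centrally symmetric $d$-polytope with $N$ vertices is $\left(1-k^{-\Theta(d/k)}\right)\binom{N}{k}$. For large $k$, both bounds in this estimate are new. For edges we determine the smallest possible proportion of missing pairs within a factor of $4$: it lies between $2^{-d}$ and $2^{2-d}$. An equally precise estimate holds for strictly antipodal pairs among $n$ points of $\R^d$. These results improve theorems of Barvinok, Lee, and Novik.
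\end{abstract}

\section{Introduction}

\subsection{Cs neighborliness}
How close to complete can the low-dimensional skeleton of a centrally symmetric polytope be? One may ask how many vertices the polytope can have if no face is missing unnecessarily, or how many faces must be missing if the number of vertices is very large. We give constructions for both questions in which the exponent has the best possible order.

A polytope $P\subset\R^d$ is {\em centrally symmetric}, or cs, if $P=-P$. It is then called {\em $k$-neighborly} if any $k$ of its vertices that include no antipodal pair are the vertices of a $(k-1)$-face. We write $\fmax(d,N;k-1)$ for the largest number of $(k-1)$-faces of a cs $d$-polytope with $N$ vertices. Logarithms are to the base $2$, and all constants, including implied ones, are absolute.

Linial and Novik \cite{LinNov} proved that a cs $k$-neighborly $d$-polytope has at most $d\cdot 2^{Cd/k}$ vertices, and random constructions \cite{LinNov,RV} attain $d\cdot 2^{cd/k}$. Finding explicit examples of this size is posed as an open problem in \cite[Section 3]{Nov-survey}. Barvinok, Lee, and Novik \cite[Theorem 5.2 and Remark 5.3]{BLN} gave a deterministic construction with about $2^{3d/(20k^22^k)}$ vertices. More follows from work on sparse recovery. The codes of Porat and Rothschild \cite{PR}, combined with the coherence criterion \cite{DE}, give $2^{cd/k^2}$ vertices in time polynomial in their number. The expanders of \cite{GUV}, combined with \cite{BGIKS}, give a nearly linear dependence of $d$ on $k$, but not exponentially many vertices. A random construction with $N$ vertices can also be derandomized by a standard greedy search, which takes time $N^{O(k)}$.

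In Theorem \ref{k-neighb} and Corollary \ref{vertices} we reach the optimal size $d\cdot 2^{cd/k}$ with an algorithm that computes any given vertex in time $2^{O(k^2\log k)}+d^{O(1)}$. For fixed $k$ this is polylogarithmic in the number of vertices. For $d\geq k^3\log k$ the whole polytope is produced in time $N^{O(1)}$, with an exponent independent of $k$.

For edges, the bounds of \cite[Theorem 3.2]{BLN} and \cite{BN} are
\[
\left(1-3^{-\lfloor d/2-1\rfloor}\right)\binom N2\ \leq\ \fmax(d,N;1)\ \leq\ \left(1-2^{-d}\right)\frac{N^2}{2},
\]
the first for suitable large $N$. Novik \cite{Nov-acute} subsequently found cs $2$-neighborly $d$-polytopes with $2^{d-1}+2$ vertices, and suggested that the truth about $\fmax(d,N;1)$ is closer to the upper bound. Theorem \ref{edges} confirms this:
\[
\fmax(d,N;1)\ \geq\ \left(1-2^{2-d}\right)\frac{N^2}{2}-N\qquad (d\geq 4).
\]

For $k\geq 3$ and large $N$, the proportion of missing faces, $1-\fmax(d,N;k-1)/\binom Nk$, was known to lie asymptotically between $2^{-d}$ \cite{BN} and $k^2\,2^{-3d/(20k^22^k)}$ \cite[Corollary 5.4]{BLN}; see \cite[Section 4]{Nov-survey}, where better bounds are asked for. The second bound is obtained by splitting each vertex of a $k$-neighborly polytope into a cluster. Even with the largest such polytope as a starting point, this method guarantees no more than an exponent of order $d/k$. It turns out that the correct exponent is larger by a factor of $\log k$. By Theorem \ref{many-k} and Corollary \ref{proportion}, for $d\geq Ck$ the proportion lies asymptotically between
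\[
k^{-d/(k-1)}\qquad\mbox{and}\qquad k^{-cd/k}.
\]

We should say what is not achieved. We do not improve Novik's count $2^{d-1}+2$, which is within a factor of $2$ of the upper bound of \cite{LinNov}. The constants $c$ are small and have not been optimized. Finally, our bound on the running time is not polynomial in $N$ when $k$ is much larger than $d^{1/3}$; for recent work on explicit matrices in that regime, see \cite{KM}.

\subsection{Antipodal points}
Let $X$ be a finite set that affinely spans $\R^d$. Two points $x,y\in X$ are {\em strictly antipodal} if some linear functional attains its maximum over $X$ only at $x$ and its minimum only at $y$. Let $A'_d(n)$ be the largest number of such pairs in a set of $n$ points. Makai and Martini \cite{MakMart} proved that $A'_d(n)\leq\left(1-\frac1{2^d-1}\right)\frac{n^2}{2}$ for $d\geq4$. The best lower bound we are aware of (see the account in \cite{MMNST}) is that of \cite[Theorem 4.1]{BLN}, in which $2^d-1$ is replaced by $3^{\lfloor d/2-1\rfloor}-1$. In Theorem \ref{antipodal} we show that
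\[
A'_d(n)\ \geq\ \left(1-\frac1{2^{d-2}+1}\right)\frac{n^2}{2}-O(2^d).
\]
The proof starts from the acute sets of Gerencs\'er and Harangi \cite{GH}. For the present upper bound on the size of an acute set, see \cite{GH2}.

\bigskip
Section 2 collects the tools concerning spaces of functions and families of maps. Section 3 treats edges, and Section 4 treats strictly antipodal pairs. The $k$-neighborly polytopes are built in Section 5. Section 6 contains the two bounds on the number of $(k-1)$-faces.

\section{Spaces of functions and lossless families}
The material of this section is known. We include proofs because we need particular forms of the statements.

Let $W$ be a linear space of real functions on a set $\Lambda$, let $S\subset\Lambda$ be finite and nonempty, and let $\sigma:S\to\{\pm1\}$. A function $f$ {\em exposes} $(S,\sigma)$ if $f=\sigma$ on $S$ and $|f|<1$ outside $S$. We say that $W$ {\em exposes} $S$ if it contains such a function for every $\sigma$.

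Suppose that $\Lambda$ is finite and $f_1,\ldots,f_D$ span $W$. Put
\[
v(\lambda)=(f_1(\lambda),\ldots,f_D(\lambda)),\qquad P(W)=\conv\left(\pm v(\lambda):\ \lambda\in\Lambda\right).
\]
Then $P(W)$ is a cs polytope of dimension $\dim W$, and $W$ consists of the compositions of $v$ with linear functionals. If $W$ exposes all one-element sets, then $P(W)$ has $2|\Lambda|$ vertices. In this case, whenever some $f\in W$ exposes $(S,\sigma)$, the points $\sigma(\lambda)v(\lambda)$, $\lambda\in S$, are the vertices of a face. If $W$ exposes $S$, the vectors $v(\lambda)$, $\lambda\in S$, are linearly independent, so we obtain $2^{|S|}$ faces of dimension $|S|-1$. All of this persists when $W$ is enlarged. Thus the dimension can be raised to any value not exceeding $|\Lambda|$.

For a map $h$ defined on $\Lambda$ and a set $S\subset \Lambda$, put $\loss(h,S)=|S|-|h(S)|$. A family of maps $h_1,\ldots,h_D:\Lambda\to[q]=\{1,\ldots,q\}$ is {\em $(K,\eps)$-lossless} if
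\[
\frac1D\sum_{i=1}^D\loss(h_i,S)\leq\eps|S|\qquad\mbox{whenever } |S|\leq K.
\]
This is a lossless expander in different notation. For a nonnegative weight $w$ on $\Lambda$, write $w(S)=\sum_{\lambda\in S}w(\lambda)$ and
\[
\loss(h,w)=\sum_{F}\left(w(F)-\max_{\lambda\in F}w(\lambda)\right)=\int_0^\infty\loss\left(h,\{w>t\}\right)dt,
\]
where $F$ runs over the nonempty fibers of $h$. The integral formula shows that a $(K,\eps)$-lossless family satisfies
\begin{equation}\label{weighted}
\frac1D\sum_{i=1}^D\loss(h_i,w)\leq\eps\, w(\Lambda)\qquad\mbox{if $w$ is supported on at most $K$ points.}
\end{equation}

The first lemma is the usual random construction, derandomized by the method of conditional expectations.

\begin{lemma}\label{greedy}
Let $K$, $1/\eps$, $T\geq3$, and $a\geq2$ be positive integers, and let $|\Lambda|\leq KT^{a-2}$. Put $D=a/\eps$ and $q=3TK/\eps$. Then a $(K,\eps)$-lossless family of $D$ maps $\Lambda\to[q]$ exists and can be found deterministically in time $(|\Lambda|^KDq)^{O(1)}$.
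\end{lemma}
\begin{proof}
We assign the values $h_i(\lambda)$ one at a time. For a set $S$ of size $s$, where $1\leq s\leq K$, let $\mu(S)$ be the number of values $h_i(\lambda)$, $\lambda\in S$, that are still unassigned. Let $r(S)$ be the number of assigned ones that repeated an earlier value of the same map on $S$. Consider
\[
\Psi=\sum_S\ (\eps q/s)^{\,r(S)-as}\,(1+\eps)^{\mu(S)}.
\]
If the next value $h_i(\lambda)$ is chosen uniformly at random and $\lambda\in S$, then $\mu(S)$ drops by one and $r(S)$ grows with probability at most $s/q$. So the expected value of each term does not increase, and we can choose the value so that $\Psi$ does not increase. At the start,
\[
\Psi\leq\sum_{s=1}^K\left(\frac{e|\Lambda|}{s}\right)^s\left(\frac{es}{3TK}\right)^{as}\leq\sum_{s=1}^K\left(\frac{e}{T^2}\right)^s<1.
\]
Hence at the end every term is smaller than $1$. This says that $\sum_i\loss(h_i,S)=r(S)<as=\eps Ds$.
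\end{proof}

Call $W$ {\em $(K,\eta)$-interpolating} if for every $S\subset\Lambda$ with $|S|\leq K$ and every $y:S\to\R$, some $f\in W$ equals $y$ on $S$ and satisfies $|f|\leq\eta\max|y|$ outside $S$. The next lemma is, in dual form, a result of Berinde, Gilbert, Indyk, Karloff, and Strauss \cite{BGIKS}.

\begin{lemma}\label{interpolate}
If $h_1,\ldots,h_D:\Lambda\to[q]$ is a $(2K,\eps)$-lossless family and $\eps\leq1/8$, then the span $W$ of the indicator functions of all fibers of these maps is $(K,8\eps)$-interpolating.
\end{lemma}
\begin{proof}
Let $z\in W^\perp$ and $w=|z|$. Order $\Lambda$ by decreasing weight and cut it into consecutive blocks $S_0,S_1,\ldots$ of size $K$, of which the last may be shorter. Let $F$ be a fiber of $h_i$ that meets $S_0$. Since $z$ sums to zero on $F$, the largest weight in $F\cap S_0$ is at most the sum of the other weights in $F$. Therefore
\[
w(F\cap S_0)\leq2\left(w(F\cap S_0)-\max_{F\cap S_0}w\right)+w(F\setminus S_0).
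\]
Summing over $F$, averaging over $i$, and using (\ref{weighted}), we get
\[
w(S_0)\leq2\eps\, w(S_0)+\sum_{\lambda\notin S_0}p(\lambda)w(\lambda),
\]
where $p(\lambda)$ is the fraction of indices $i$ with $h_i(\lambda)\in h_i(S_0)$. For $j\geq1$, the sum of $p$ over $S_j$ is at most the average loss on $S_0\cup S_j$, hence at most $2\eps K$. Also, $w\leq w(S_{j-1})/K$ on $S_j$. Thus the last sum is at most $2\eps w(\Lambda)$, and $w(S_0)\leq4\eps w(\Lambda)$. As $4\eps\leq1/2$, it follows that $w(S)\leq8\eps\, w(\Lambda\setminus S)$ whenever $|S|\leq K$.

Given $y:S\to\R$, we now have $\left|\sum_Syz\right|\leq8\eps\max|y|\sum_{\Lambda\setminus S}|z|$ for all $z\in W^\perp$. By the Hahn--Banach theorem there is a function $y'$ on $\Lambda\setminus S$ with $|y'|\leq8\eps\max|y|$ and $\sum_Syz+\sum_{\Lambda\setminus S}y'z=0$ for all $z\in W^\perp$. Together, $y$ and $y'$ form the required element of $W$.
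\end{proof}

Taking $T=3$ and $\eps=\eta/8$ in these two lemmas gives the following.

\begin{corollary}\label{spaces}
For all positive integers $K$ and $1/\eta$, a finite set $\Lambda$ carries a $(K,\eta)$-interpolating space of dimension $O\left(K\eta^{-2}\log(2+|\Lambda|/K)\right)$.
\end{corollary}

\section{Cs polytopes with almost all possible edges}
Our aim here is a cs family of $2^{d-2}$ short arcs in $\R^d$ in which any two points span an edge unless they lie on opposite arcs. We first find the initial points and tangent vectors of the arcs. Lifting the vertices of a cube to heights of very different magnitudes is an idea of Gerencs\'er and Harangi \cite{GH}, adapted to cs polytopes by Novik \cite{Nov-acute}. We use a two-dimensional space of heights, which leaves room to prescribe tangents.

Throughout the section, $d\geq4$, $m=d-2$, and $V=\{\pm1\}^m$.

\begin{lemma}\label{tangents}
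There are vectors $p_x,\tau_x\in\R^d$, $x\in V$, with $p_{-x}=-p_x$ and $\tau_{-x}=-\tau_x$, that have the following property. Whenever $y\neq\pm x$, the vectors $p_x,p_y,\tau_x,\tau_y$ are linearly independent, and some linear functional $\ell_{xy}$ satisfies
\[
\ell_{xy}(p_x)=\ell_{xy}(p_y)=1,\qquad\ell_{xy}(\tau_x)=\ell_{xy}(\tau_y)=0,\qquad\ell_{xy}(p_z)<1\quad\mbox{for } z\neq x,y.
\]
\end{lemma}
\begin{proof}
Choose $\theta_x\in\R^2$ so that $\theta_{-x}=-\theta_x$, while $\theta_x$ and $\theta_y$ are linearly independent for $y\neq\pm x$. Number the antipodal pairs of $V$, and put $t_x=t_{-x}=\eps^j$ on the $j$-th pair, where $\eps>0$ is small. Define
\[
p_x=\frac{(x,\,t_x\theta_x)}{1+t_x^2},\qquad\tau_x=(0,\theta_x)-2t_xp_x.
\]
For $y\neq\pm x$, the span of $p_x,p_y,\tau_x,\tau_y$ contains $(x,0)$, $(y,0)$, $(0,\theta_x)$, and $(0,\theta_y)$, so it has dimension $4$.

Assume that $t_x>t_y$. Define $b\in\R^2$ by $\ip b{\theta_x}=2t_x$ and $\ip b{\theta_y}=2t_y$, and let
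\[
u=\frac{x+y}{m+\ip xy},\qquad\beta=\frac{t_x^2-t_y^2}{m-\ip xy},\qquad\alpha=1-\beta m-t_y^2.
\]
Note that $\ip uz\leq1$ for all $z\in V$, with equality for $z=x,y$. Let $\ell_{xy}$ be the scalar product with $(\alpha u+\beta y,\,b)$. Then
\begin{equation}\label{slack}
(1+t_z^2)\left(\ell_{xy}(p_z)-1\right)=\alpha\left(\ip uz-1\right)-\beta\left(m-\ip yz\right)-t_y^2-t_z^2+t_z\ip b{\theta_z}.
\end{equation}
The right-hand side vanishes for $z=x$ and $z=y$. Consequently $\ell_{xy}$ vanishes on $\tau_x$ and $\tau_y$.

Let $z\neq x,y$, and let $\eps\to0$, with $m$ and the vectors $\theta$ fixed. If $\ip uz<1$, then (\ref{slack}) tends to a negative limit. If $\ip uz=1$, then $z\neq -x$, so $t_z\neq t_x$. The only term of (\ref{slack}) that can be positive is the last one, and it is at most a constant times $t_zt_x$. For $t_z>t_x$ it is negligible compared with $t_z^2$. For $t_z<t_x$ it is negligible compared with $\beta(m-\ip yz)\geq(t_x^2-t_y^2)/m$. So (\ref{slack}) is negative for small $\eps$.
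\end{proof}

We may and do assume that $\ell_{yx}=\ell_{xy}$ and $\ell_{-x,-y}=-\ell_{xy}$.

\begin{lemma}\label{arcs}
There are $\delta>0$ and arcs $\gamma_x:[0,\delta]\to\R^d$, $x\in V$, with $\gamma_{-x}=-\gamma_x$, that have the following property. For any $y\neq-x$ and $s,s'\in[0,\delta]$, some linear functional equals $1$ at $\gamma_x(s)$ and $\gamma_y(s')$, and is smaller than $1$ at $\gamma_z(t)$ for all $(z,t)$ other than $(x,s)$ and $(y,s')$.
\end{lemma}
\begin{proof}
Fix $x$. Let $G$ be the convex set of all linear functionals $\ell$ with $\ell(p_x)=1$, $\ell(\tau_x)=0$, and $\ell(p_z)\leq1$ for all $z$. Let $H\subset G$ be the convex hull of the functionals $\ell_{xy}$, $y\neq\pm x$. Since $d\geq4$, some nonzero functional vanishes on $p_x,p_y,\tau_x$, and small multiples of it of either sign can be added to $\ell_{xy}$ without leaving $G$. Thus no $\ell_{xy}$ is an extreme point of $G$, and so $G\neq H$.

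Move a point of $G\setminus H$ slightly towards the average of the $\ell_{xy}$. There are at least two indices $y$, so this average is smaller than $1$ at every $p_z$ with $z\neq x$. We obtain $\ell_x\in G\setminus H$ with $\ell_x(p_z)<1$ for all $z\neq x$. Separating $\ell_x$ from $H$ gives a vector $\kappa_x$ with $\ell_{xy}(\kappa_x)<\ell_x(\kappa_x)$ for all $y\neq\pm x$. After subtracting a multiple of $p_x$ from $\kappa_x$, we have
\[
\ell_x(\kappa_x)=0,\qquad\ell_{xy}(\kappa_x)<0\quad\mbox{for all } y\neq\pm x.
\]
In particular, $\tau_x$ and $\kappa_x$ are independent vectors of $\ker\ell_x$. Choose a third vector $\rho_x\in\ker\ell_x$ independent of them. Make these choices for one $x$ in each antipodal pair, use their negatives for $-x$, and define
\[
\gamma_x(t)=(1-t^4)p_x+t\tau_x+t^2\kappa_x+t^3\rho_x.
\]
We check the required property for small $\delta$. The limits below are taken as $\delta\to0$ and are uniform in $s,s'$.

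\medskip\noindent{\em Case I: $y\neq\pm x$.} Consider the linear equations
\[
\ell(\gamma_x(s))=\ell(\gamma_y(s'))=1,\qquad\ell(\gamma_x'(s))=\ell(\gamma_y'(s'))=0.
\]
For $s=s'=0$ they are independent and are solved by $\ell_{xy}$. Hence they have a solution $\ell$ that tends to $\ell_{xy}$. The second derivatives of $\ell\circ\gamma_x$ and $\ell\circ\gamma_y$ tend to $2\ell_{xy}(\kappa_x)<0$ and $2\ell_{xy}(\kappa_y)<0$. So these functions attain their maximum $1$ only at $s$ and $s'$, respectively. On any other arc $\gamma_z$, the values of $\ell$ tend to $\ell_{xy}(p_z)<1$.

\medskip\noindent{\em Case II: $y=x$.} With $A=1/(1+(ss')^2)$ we can write
\[
1-A(t-s)^2(t-s')^2=A(1-t^4)+c_1t+c_2t^2+c_3t^3,
\]
where $A\to1$ and $c_1,c_2,c_3\to0$. The vectors $p_x,\tau_x,\kappa_x,\rho_x$ are independent, so there is a functional $\ell$ that takes the values $A,c_1,c_2,c_3$ on them and tends to $\ell_x$. Then $\ell\circ\gamma_x$ is the polynomial displayed above. On any other arc $\gamma_z$, the values of $\ell$ tend to $\ell_x(p_z)<1$.
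\end{proof}

\begin{theorem}\label{edges}
For every $d\geq4$ and every even $N\geq2d$, there is a cs $d$-polytope with $N$ vertices and at least $\left(1-2^{2-d}\right)\frac{N^2}{2}-N$ edges.
\end{theorem}
\begin{proof}
Take one arc from each of the $2^{d-3}$ pairs of opposite arcs of Lemma \ref{arcs}. Distribute a set $\Lambda$ of $n=N/2$ points among them as evenly as possible, with $n_j$ points on the $j$-th arc. By the lemma, all points of $\Lambda\cup(-\Lambda)$ are vertices of their convex hull, and any two of them span an edge unless they lie on opposite arcs. The number of exceptional pairs is
\[
\sum_jn_j^2\leq n\left(2^{3-d}n+1\right)=2^{2-d}\,\frac{N^2}{2}+\frac N2.
\]
Subtracting this from $\binom N2$ gives the bound. If the dimension is less than $d$, we raise it as in Section 2.
\end{proof}

For $d=4$ the theorem gives the density $3/4$ that is known from Smilansky's work \cite{Sm}; see \cite[Section 4]{Nov-survey}. For every $d\geq5$ it improves the earlier bounds.

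\section{Sets with many strictly antipodal pairs}
The perturbation used in Case I above also produces strictly antipodal pairs. Without central symmetry, suitable tangent vectors are supplied by a skew-symmetric matrix. Recall that a set is {\em acute} if any three of its points form an acute triangle.

\begin{theorem}\label{antipodal}
Let $d\geq3$ and $M=2^{d-2}+1$. Then for all $n>M$,
\[
A'_d(n)\geq\left(1-\frac1M\right)\frac{n^2}{2}-\frac M8.
\]
\end{theorem}
\begin{proof}
By \cite{GH}, there is an acute set $X\subset\R^{d-1}$ of size $M$. It affinely spans $\R^{d-1}$, because an acute set in $\R^{d-2}$ has at most $2^{d-2}$ points \cite{DG}. Place its centroid at the origin. For distinct $x,y\in X$, the functional $\ip{x-y}{\cdot}$ is maximized on $X$ only at $x$ and minimized only at $y$. In particular, $\ip{x-y}{y}<0<\ip{x-y}{x}$.

Choose a skew-symmetric matrix $J$ with $J(x-y)\neq0$ for all distinct $x,y\in X$. A generic one will do, as $d-1\geq2$. Define
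\[
\gamma_x(t)=\left((1-t^2)x+tJx,\ t\right)\in\R^d,\qquad0\leq t\leq\delta.
\]
For $x\neq y$, the tangent vectors $(Jx,1)$ and $(Jy,1)$ are independent. By skew-symmetry, $\ip{x-y}{Jx}=\ip{x-y}{Jy}$. Hence both tangents are annihilated by the scalar product $\ell_{xy}$ with the vector $\left(x-y,\,-\ip{x-y}{Jx}\right)$.

For $s,s'\in[0,\delta]$ we can therefore find a functional $\ell$ that vanishes on $\gamma_x'(s)$ and $\gamma_y'(s')$ and tends to $\ell_{xy}$ as $\delta\to0$. For small $\delta$, the function $\ell\circ\gamma_x$ is strictly concave, $\ell\circ\gamma_y$ is strictly convex, and the values of $\ell$ on the other arcs lie strictly between its values on these two. So on the union of the arcs, $\ell$ is maximized only at $\gamma_x(s)$ and minimized only at $\gamma_y(s')$.

Now distribute $n$ points among the $M$ arcs as evenly as possible, including all the points $\gamma_x(0)$. This set spans $\R^d$, and any two of its points on different arcs are strictly antipodal. The number of such pairs is at least $(1-1/M)n^2/2-M/8$.
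\end{proof}

\section{A deterministic construction of $k$-neighborly polytopes}
By Lemma \ref{interpolate}, a $k$-neighborly polytope with $2n$ vertices and of dimension $O(k\log n)$ will follow from a lossless family of $O(\log n)$ maps $[n]\to[O(k)]$. We assemble such a family from two small ones whose size depends only on $k$. Two published results are needed.

\begin{itemize}
\item {\em Good codes} (Justesen \cite{Jus}). There are an absolute integer constant $R\geq2$ and, for each $\nu\geq1$, a map $\{0,1\}^\nu\to\{0,1\}^{R\nu}$, computable in time $\nu^{O(1)}$, under which the images of distinct words differ in at least $\nu$ positions. (This form follows from the usual one by repeating each codeword a constant number of times and padding it with zeros.)
\item {\em Ramanujan graphs} (Marcus, Spielman, and Srivastava \cite{MSS}, Cohen \cite{Cohen}). For all $\Delta\geq3$ and $L\geq2$, one can construct deterministically, in time $(\Delta L)^{O(1)}$, a $\Delta$-regular bipartite multigraph with two parts of size $L$ whose biadjacency matrix has second singular value at most $2\sqrt\Delta$.
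\end{itemize}

Let $U$ and $V$ be the parts of such a graph, and label the edges at each $u\in U$ by $1,\ldots,\Delta$. For an edge $e$, let $u(e)$ be its end in $U$ and $i(e)$ its label. Given maps $c_u:\Lambda\to\Sigma$, $u\in U$, and $\varphi_1,\ldots,\varphi_\Delta:\Sigma\to[q_1]$, define for each $v\in V$
\begin{equation}\label{AEL}
g_v:\Lambda\to[q_1]^\Delta,\qquad g_v(x)=\left(\varphi_{i(e)}\left(c_{u(e)}(x)\right)\right)_{e\ni v}.
\end{equation}
This way of routing symbols along an expander is due to Alon, Edmonds, and Luby \cite{AEL}, who used it to amplify the distance of a code. It has recently been shown to transfer list-decoding properties as well \cite{JMST}. What we need is that it transfers losslessness, with a loss that does not grow with $K$ once $\Delta$ is large.

\begin{lemma}\label{transfer}
Suppose that for any two distinct $x,x'\in\Lambda$ we have $c_u(x)\neq c_u(x')$ for at least $\delta L$ vertices $u\in U$, and that $\varphi_1,\ldots,\varphi_\Delta$ is $(K,\eps)$-lossless. Then the family $(g_v)_{v\in V}$ is $(K,\eps')$-lossless, where
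\[
\eps'=\frac{4\eps}{\delta}+\frac{2K}{\delta^2\Delta}.
\]
\end{lemma}
\begin{proof}
Fix $S\subset\Lambda$ of size $s\leq K$. For each $v$, arrange the elements of each fiber of $g_v$ on $S$ along a path, and let $E_v$ be the set of pairs of consecutive elements. Then $|E_v|=\loss(g_v,S)$, and each element of $S$ belongs to at most two pairs of $E_v$. Say that an edge $e$ {\em separates} the pair $\{x,x'\}$ if $c_{u(e)}(x)\neq c_{u(e)}(x')$. Call a pair {\em bad at $v$} if it is separated by fewer than $\delta\Delta/2$ of the edges at $v$.

We first count the bad pairs. For a fixed pair, let $A$ be the set of $u$ with $c_u(x)\neq c_u(x')$. It has size $\mu L$ with $\mu\geq\delta$. Let $\deg_A(v)$ be the number of edges from $v$ to $A$. The bound on the second singular value gives
\[
\sum_{v\in V}\left(\deg_A(v)-\mu\Delta\right)^2\leq4\Delta\,\mu(1-\mu)L\leq\Delta L.
\]
So the pair is bad at no more than $4L/(\delta^2\Delta)$ vertices. There are at most $Ks/2$ pairs in $S$. Hence the bad pairs contribute at most $2KsL/(\delta^2\Delta)$ to $\sum_v|E_v|$.

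For the other pairs, let $m_e$ be the number of pairs in $E_v$ that are separated by the edge $e=uv$. Let $w_u(y)$ be the number of $x\in S$ with $c_u(x)=y$. In each fiber of $\varphi_{i(e)}$ mark one symbol of largest weight $w_u$. Exactly $\loss(\varphi_{i(e)},w_u)$ elements $x\in S$ have an unmarked symbol $c_u(x)$. The two elements of a pair counted by $m_e$ have different symbols, and these lie in the same fiber of $\varphi_{i(e)}$ because $g_v$ agrees on the pair. So one of the two symbols is unmarked, and
\[
m_e\leq2\loss(\varphi_{i(e)},w_u).
\]
By (\ref{weighted}), the sum of $m_e$ over the edges at $u$ is at most $2\eps\Delta s$. Thus $\sum_em_e\leq2\eps\Delta sL$. A pair of $E_v$ that is not bad at $v$ is counted at least $\delta\Delta/2$ times in this sum, so such pairs contribute at most $4\eps sL/\delta$ to $\sum_v|E_v|$. Adding the two contributions and dividing by $L$ completes the proof.
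\end{proof}

\begin{theorem}\label{k-neighb}
There is an absolute constant $C$ with the following property. For all $n\geq k\geq2$ there are vectors $v(1),\ldots,v(n)$, each with at most $Ck\log(2n/k)$ coordinates, all equal to $0$ or $1$, such that
\[
\conv\left(\pm v(1),\ldots,\pm v(n)\right)
\]
is a cs $k$-neighborly polytope with $2n$ vertices. A deterministic algorithm computes $v(j)$ from $k$, $n$, and $j$ in time $2^{O(k^2\log k)}+(\log n)^{O(1)}$.
\end{theorem}
\begin{proof}
Put $K=2k$. It suffices to construct a $(K,1/10)$-lossless family of $O(\log(2n/k))$ maps $[n]\to[q]$ with $q=O(k)$, and to evaluate these maps within the stated time. Indeed, let the coordinates of $v(j)$ be the values at $j$ of the indicator functions of all fibers. By Lemma \ref{interpolate}, these functions span a $(k,4/5)$-interpolating space, which exposes every set of at most $k$ elements.

Fix the parameters
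\[
\delta=\frac1{2R},\qquad\eps=\frac\delta{160},\qquad a=\frac K\delta,\qquad\Delta=\frac a\eps=\frac{160K}{\delta^2},\qquad b=\lfloor(a-1)\log K\rfloor.
\]
Thus $\Delta=\Theta(k)$ and $b=\Theta(k\log k)$. Let $\nu=\lceil\log n\rceil$. If $\nu<b$, then Lemma \ref{greedy} with $T=3$ gives the required family directly, in time $2^{O(bK)}=2^{O(k^2\log k)}$.

Assume now that $\nu\geq b$. Then $n\geq k^2$, so $\nu=O(\log(2n/k))$. We apply Lemma \ref{greedy} twice.
\begin{enumerate}
\item Let $\Sigma=\{0,1\}^b$, so that $|\Sigma|\leq K\cdot K^{a-2}$. With $T=K$ we get a $(K,\eps)$-lossless family $\varphi_1,\ldots,\varphi_\Delta:\Sigma\to[q_1]$, where $q_1=3K^2/\eps$.
\item The set $[q_1]^\Delta$ has $2^{O(b)}$ elements. With $T=3$ we get a $(K,1/20)$-lossless family $\psi_1,\ldots,\psi_{D}:[q_1]^\Delta\to[180K]$, where $D=O(b)$.
\end{enumerate}
Both families depend only on $k$ and are found in time $2^{O(bK)}$.

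Identify $[n]$ with a subset of $\{0,1\}^\nu$ and encode its elements by the good code. Pad each codeword with zeros and cut it into $L=\lceil R\nu/b\rceil\leq2R\nu/b$ blocks of length $b$. Let $c_u(x)\in\Sigma$ be the $u$-th block of the codeword of $x$. Two codewords differ in at least $\nu/b\geq\delta L$ blocks. Define the maps $g_v$ by (\ref{AEL}). By Lemma \ref{transfer} they form a $(K,\eps')$-lossless family with $\eps'=1/40+1/80<1/20$. Since
\[
\loss(\psi_i\circ g_v,S)=\loss(g_v,S)+\loss(\psi_i,g_v(S)),
\]
the compositions $\psi_i\circ g_v:[n]\to[180K]$ form a $(K,1/10)$-lossless family. It has $LD=O(\nu)$ members, as required. To evaluate them at a point, we construct the graph, compute one codeword, and consult the tables of the $\varphi_i$ and $\psi_i$. This takes time $2^{O(k^2\log k)}+\nu^{O(1)}$.
\end{proof}

Taking $n=\lfloor k\,2^{d/(Ck)-1}\rfloor$, we obtain the following.

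\begin{corollary}\label{vertices}
There is an absolute constant $c>0$ such that for all $k\geq2$ and $d\geq k/c$, the construction yields a cs $k$-neighborly polytope of dimension at most $d$ with at least $d\cdot2^{cd/k}$ vertices. Each vertex is computed in time $2^{O(k^2\log k)}+d^{O(1)}$.
\end{corollary}

\section{Cs polytopes with many $(k-1)$-faces}
We now let the number of vertices grow while $d$ and $k$ stay fixed. The construction in \cite{BLN} places several copies of one curve in independent groups of coordinates, and a set of $k$ points spans a face as soon as it does so in one group. We keep this scheme, but replace the curve with a set in dimension $O(k)$ on which $k$ random points span a face with probability at least $1-1/k$.

The set is organized in levels. Points that are not yet separated at one level are passed to the next, where there are far fewer of them. Hashing with geometrically decreasing sizes is familiar in sparse recovery; see, for example, \cite{GLPS}. Here the difficulty is to keep the resulting function within $[-1,1]$. We make the errors of the deeper levels so small that the curvature of a paraboloid absorbs them.

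Let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set with its standard probability measure, and let
\[
\Omega=[k]\times\mathcal C^{15}
\]
carry the product measure, uniform on $[k]$. We write points of $\Omega$ as $\omega=(j,u)$. A {\em cell of level $l\geq0$} is obtained by fixing $j$ and the first $l$ ternary digits of every coordinate of $u$. There are $k\,2^{15l}$ cells of level $l$, all of the same measure. If $(j,u)$ and $(j,u')$ lie in different cells of level $l$, then $|u-u'|\geq3^{-l}$, where $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{block}
For every $k\geq2$ there is a space $\F$ of functions on $\Omega$, of dimension $O(k)$, that exposes every one-element set and has the following property. If $\omega_1,\ldots,\omega_k$ are independent random points of $\Omega$, then with probability at least $1-1/k$ they are distinct and $\F$ exposes $\{\omega_1,\ldots,\omega_k\}$.
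\end{lemma}
\begin{proof}
For $l\geq1$ put
\[
K_l=\left\lfloor3k\cdot2^{-7(l-1)}\right\rfloor,\qquad\eta_l=\frac{9^{-l}}{600},
\]
and let $h$ be the largest $l$ with $K_l\geq1$. Let $W_0$ be the space of all functions of $j$. For $1\leq l\leq h$, let $W_l$ be a $(K_l,\eta_l)$-interpolating space on the set of cells of level $l$, given by Corollary \ref{spaces} and regarded as a space of functions on $\Omega$. Since $\dim W_l=O\left(k\,l\,(81/128)^l\right)$, the space $W=W_0+\cdots+W_h$ has dimension $O(k)$.

Let $p_0=1$, let $p_1,\ldots,p_{15}$ be the coordinates of $u$, and let $p_{16}=|u|^2/15$. These functions take values in $[0,1]$. Define
\[
\F=p_0W+p_1W+\cdots+p_{16}W.
\]
Then $\dim\F=O(k)$. A single point $(j_0,u_0)$ is exposed by the function $\pm\one_{\{j=j_0\}}\left(1-|u-u_0|^2/15\right)$.

\medskip\noindent{\em Step 1: most tuples are spread out.}
Let $X_l$ be the number of pairs $i<i'$ such that $\omega_i$ and $\omega_{i'}$ lie in the same cell of level $l$. Call the tuple {\em spread} if
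\[
2X_l\leq3k\cdot2^{-7l}\qquad\mbox{for } l=0,\ldots,h.
\]
The cells of a level have equal measure, so $X_l$ is a sum of pairwise independent indicators. Hence $\mathrm{Var}\,X_l\leq\E X_l\leq k\,2^{-15l}/2$. If the $l$-th inequality fails, then $X_l-\E X_l>k\,2^{-7l}$. By Chebyshev's inequality this has probability at most $2^{-l}/(2k)$. Thus the tuple is spread with probability at least $1-1/k$.

Fix a spread tuple $\omega_i=(j_i,u_i)$, $i=1,\ldots,k$. Then $2X_l\leq K_{l+1}$, and in particular $X_h=0$. Let $l_i\leq h$ be the first level at which the cell of $\omega_i$ contains no other point of the tuple, and let $C_i$ be that cell. The cells $C_1,\ldots,C_k$ are pairwise disjoint. For $l\geq1$, at most $2X_{l-1}\leq K_l$ indices $i$ have $l_i=l$.

\medskip\noindent{\em Step 2: interpolation in $W$.}
Let $y\in\R^k$ and $\|y\|=\max_i|y_i|$. We claim that some $f\in W$ satisfies
\begin{equation}\label{flat}
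|f(j,u)-y_i|\leq\frac{\|y\|}{120}\,|u-u_i|^2\ \mbox{ on each } C_i,\qquad|f|\leq\frac{\|y\|}{600}\ \mbox{ outside }\bigcup_iC_i.
\end{equation}
For each $l$, use $W_l$ to interpolate the values $y_i$ on the cells $C_i$ with $l_i=l$. At level $0$ take the value zero on all other cells. The sum of these functions is an element of $W$ of the form
\[
\sum_{i=1}^ky_i\one_{C_i}+\sum_{l=1}^he_l,
\]
where $e_l$ is constant on the cells of level $l$ and $|e_l|\leq\eta_l\|y\|$. Its value at $\omega_i$ differs from $y_i$ by at most $\|y\|\sum_l\eta_l\leq\|y\|/2$. Repeat the procedure with the vector of differences in place of $y$, and so on. Summing the resulting series, we obtain $f\in W$ with $f(\omega_i)=y_i$ for all $i$ and
\[
f=\sum_{i=1}^ky_i'\one_{C_i}+\sum_{l=1}^he_l',
\]
where $y_i'\in\R$, the function $e_l'$ is constant on the cells of level $l$, and $|e_l'|\leq2\eta_l\|y\|$. The second inequality in (\ref{flat}) follows at once. For the first, let $\omega=(j,u)\in C_i$ be different from $\omega_i$, and let $l^*\geq1$ be the first level at which the two points lie in different cells. The functions $e'_l$ with $l<l^*$ agree at these points, so
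\[
|f(\omega)-f(\omega_i)|\leq4\|y\|\sum_{l\geq l^*}\eta_l\leq\frac{\|y\|}{120}\,9^{-l^*}\leq\frac{\|y\|}{120}\,|u-u_i|^2.
\]

\medskip\noindent{\em Step 3: the exposing function.}
Given signs $\sigma_1,\ldots,\sigma_k$, write
\[
\sigma_i\left(1-\frac{|u-u_i|^2}{15}\right)=\sum_{a=0}^{16}y_i^{(a)}p_a(u).
\]
Here $\|y^{(0)}\|\leq1$, $\|y^{(16)}\|=1$, and $\|y^{(a)}\|\leq2/15$ for the other $a$. So $\sum_a\|y^{(a)}\|\leq4$. Let $f_a\in W$ satisfy (\ref{flat}) for the vector $y^{(a)}$, and put $F=\sum_ap_af_a\in\F$. Outside the cells $C_i$ we have $|F|\leq4/600$. On $C_i$, the function $\sigma_iF$ differs from $1-|u-u_i|^2/15$ by at most $|u-u_i|^2/30$. Since $|u-u_i|^2\leq15$, this gives
\[
-\frac12\ \leq\ \sigma_iF\ \leq\ 1-\frac{|u-u_i|^2}{30}\quad\mbox{on } C_i,\qquad F(\omega_i)=\sigma_i.
\]
Hence $|F|<1$ at all points other than $\omega_1,\ldots,\omega_k$.
\end{proof}

We can now prove the main result of the section. The proof of its second part extends the volume argument of Danzer and Gr\"unbaum \cite{DG}, which was applied to cs polytopes in \cite{LinNov,BN}. For $k=2$ that part is the bound of \cite{BN}.

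\begin{theorem}\label{many-k}
There is an absolute constant $C$ such that the following holds for all $d\geq k\geq2$ and all even $N\geq2d$.
\begin{enumerate}
\item Some cs $d$-polytope with $N$ vertices has at least
\[
\left(1-k^{-\lfloor d/(Ck)\rfloor}\right)2^k\binom{N/2}{k}
\]
faces of dimension $k-1$.
\item Every cs $d$-polytope with $N$ vertices has at most
\[
\left(1-k^{-d/(k-1)}\right)\frac{N^k}{k!}
\]
faces of dimension $k-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For Part (1), choose $C\geq1$ so that $\dim\F\leq Ck$ in Lemma \ref{block}. Put $r=\lfloor d/(Ck)\rfloor$ and $n=N/2$. For $r=0$ the bound is zero, so let $r\geq1$. Choose maps $\pi_1,\ldots,\pi_r:[n]\to\Omega$ whose values are independent random points. Almost surely each of them is injective. Let $W$ be the span of the functions $F\circ\pi_t$, where $F\in\F$ and $t\in[r]$. Then $\dim W\leq d$, and $W$ exposes all one-element sets.

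A $k$-element set $S\subset[n]$ is exposed by $W$ as soon as $\F$ exposes one of the sets $\pi_t(S)$. By Lemma \ref{block}, this fails with probability at most $k^{-r}$. So for some choice of injective maps, $W$ exposes at least $(1-k^{-r})\binom nk$ sets of size $k$. Enlarge $W$ to dimension $d$. Each exposed set gives $2^k$ faces of $P(W)$ of dimension $k-1$.

For Part (2), let $P\subset\R^d$ be the polytope, $V$ its vertex set, and $\|\cdot\|_P$ the norm with unit ball $P$. Let $p$ be the probability that $\|x_1+\cdots+x_k\|_P<k$ for independent uniform $x_1,\ldots,x_k\in V$. In each $(k-1)$-face choose $k$ affinely independent vertices. They determine the face, and their sum has norm $k$. So the number of $(k-1)$-faces is at most $(1-p)N^k/k!$, and it remains to show that $p\geq k^{-d/(k-1)}$.

For $w\in\R^d$, let $a(w)$ be the fraction of vertices $y\in V$ with $\|w-y\|_P<k-1$. Let $z$ be uniform in the interior of $P$ and independent of the $x_i$, and consider the random point
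\[
\xi=x_1+\cdots+x_{k-1}+z\ \in\ kP.
\]
If $\|w-x_1-\cdots-x_{k-1}\|_P<1$, then $\|w-x_i\|_P<k-1$ for each $i\leq k-1$. Therefore the density $\rho$ of $\xi$ satisfies
\begin{equation}\label{density}
\rho(w)=\frac{\Pr\left(\|w-x_1-\cdots-x_{k-1}\|_P<1\right)}{\vol P}\ \leq\ \frac{a(w)^{k-1}}{\vol P}.
\end{equation}
On the other hand, $\|\xi+x_k\|_P<k-1$ implies that $\|x_1+\cdots+x_k\|_P<k$. As $-x_k$ is uniform in $V$ and independent of $\xi$, it follows that $p\geq\E\,a(\xi)$. By (\ref{density}) and H\"older's inequality,
\[
p\ \geq\ (\vol P)^{1/(k-1)}\int_{kP}\rho^{k/(k-1)}\ \geq\ \left(\frac{\vol P}{\vol(kP)}\right)^{1/(k-1)}=k^{-d/(k-1)}.\qedhere
\]
\end{proof}

\begin{remark}
The randomness in Part (1) can be removed for infinitely many $N$. Let $Z$ be the set of cells of level $h$, and replace $[n]$ by $Z^r\times[s]$ for any $s\geq d$. Let $\pi_t$ be any injective map that sends each element into the cell named by its $t$-th coordinate. Whether a tuple is spread depends only on its cells of level $h$, and for $k$ independent uniform elements of $Z^r\times[s]$ all $rk$ of these cells are independent and uniform. The resulting polytope has $N=2s|Z|^r$ vertices and at least $(1-k^{-r})N^k/k!$ faces of dimension $k-1$.
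\end{remark}

\begin{remark}
A function that exposes $(S,\sigma)$ is a dual certificate for $\ell^1$-minimization. Thus the case $r=1$ gives, for every $n\geq k$, a matrix with $n$ columns and only $O(k)$ rows such that, for all but a $1/k$ fraction of the $k$-element sets $S$, every vector supported on $S$ is recovered exactly by $\ell^1$-minimization. Gaussian matrices need about $2k\ln(n/k)$ rows to recover most $k$-sparse vectors \cite{DT}. We make no claim about stability under noise.
\end{remark}

Letting $N\to\infty$ through even values in Theorem \ref{many-k}, we arrive at the estimate announced in the introduction.

\begin{corollary}\label{proportion}
There is an absolute constant $C$ such that for all $k\geq2$ and $d\geq Ck$, every limit point, as $N\to\infty$, of the proportion
\[
1-\frac{\fmax(d,N;k-1)}{\binom Nk}
\]
lies between $k^{-d/(k-1)}$ and $k^{-d/(2Ck)}$.
\end{corollary}

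\end{document}
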